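\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cW}{\mathcal W}
\newcommand{\Mj}{M_{\mathrm j,n}}

\title{Frostman random variables, extremal scales, and entropy expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iosevich, Pham, Quan, Senger and Xue proved entropy expansion for $X+Y$ and $f(X,Y)$ when $(X,Y)$ is jointly or conditionally $s$-Frostman and the polynomial $f$ is not a function of one affine coordinate. We give a short proof of their three main theorems, with all ranges and error terms. The growth rates are reduced to inequalities between five Lipschitz functions of the scale. One incidence count and one Fourier estimate, applied at extremal scales, then replace the conditional copies, inverse coordinates and iterations of the original argument. The proof also improves the conditional gain for every $s<\frac23$, from $\frac{4s}{31}$ to $\frac s6$ when $s$ is small.
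\end{abstract}

\section{Introduction}

A measure that is spread out at all scales should not have small images under both addition and a nonlinear polynomial. For finite sets, Elekes \cite{El} deduced a statement of this kind from the Szemer\'edi--Trotter theorem, and Alon, Ruzsa and Solymosi \cite{ARS} adapted his argument to sums and products along a graph. The discretized problem goes back to Katz and Tao \cite{KT} and Bourgain \cite{Bo}, and Raz and Zahl \cite{RZ} treated general polynomials. Strong explicit exponents have since come from incidence bounds for tubes \cite{DW,WW,DO,OWY} and from $L^2$ estimates for Radon transforms \cite{LPPS}.

Iosevich, Pham, Quan, Senger and Xue \cite{IPQSX} combined these two tools to obtain entropy expansion for dependent inputs. We reprove their Theorems 1.1--1.3 without assuming any of their results. Our only deep input is the incidence theorem of O'Regan, Wu and Yi \cite{OWY}, on which the original proof also rests. The further applications and counterexamples in \cite{IPQSX} are not treated here.

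\subsection{Frostman hypotheses and entropy expansion}

Logarithms other than $\ln$ have base two. Put $D_nz=2^{-n}\lfloor2^nz\rfloor$, coordinatewise, and let $H_n(Z)$ be the Shannon entropy of $D_nZ$. Fix $0<s<1$ and $R,C>0$. All pairs $(X,Y)$ take values in $[-R,R]^2$. A pair is \emph{jointly Frostman} if
\[
\PP(X\in I,Y\in J)\le C|I|^s|J|^s
\]
whenever the intervals $I,J$ have length at most one. It is \emph{conditionally Frostman} if
\[
\PP(X\in I,Y\in E)\le C|I|^s\PP(Y\in E)\quad\text{and}\quad\PP(Y\in I,X\in E)\le C|I|^s\PP(X\in E)
\]
for all such $I$ and all Borel sets $E$. The second condition implies the first with constant $C^2$. Either one bounds both marginals by $O(|I|^s)$ on intervals.

A real polynomial $f(x,y)$ is \emph{admissible} if it is not of the form $Q(ax+by+c)$. Fix an admissible $f$ of degree $d$, write $S=X+Y$ and $F=f(X,Y)$, and set
\[
M_n=\max\{H_n(S),H_n(F)\},\qquad \Mj=\max\Big\{\frac{H_n(X)+H_n(Y)}2,M_n\Big\}.
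\]
Implied constants may depend on $s,R,C,f$, but not on $n\ge1$ or on the law. The symbol $\mathcal E_n$ stands for $O(\log(n+2))$ if $s=\frac56$ and for $O(1)$ if $s>\frac56$. The two gains are
\[
\Delta_{\mathrm j}(s,d)=\begin{cases}\frac{s^2}{64d},&0<s\le\frac12,\\ \frac s{16},&\frac12<s\le\frac23,\\ \frac{2s-1}8,&\frac23\le s\le\frac34,\\ \frac{1-s}4,&\frac34\le s<1,\end{cases}
\qquad
\Gamma(s)=\begin{cases}\frac s6,&0<s\le\frac47,\\ \frac{2(1-s)}9,&\frac47\le s\le\frac{11}{18},\\ (1-s)(2s-1),&\frac{11}{18}\le s\le\frac23,\\ \frac{1-s}3,&\frac23\le s<1.\end{cases}
\]

\begin{theorem}\label{thm:joint}
For every jointly Frostman pair and every $\varepsilon>0$,
\[
\Mj\ge(s+\Delta_{\mathrm j}(s,d)-\varepsilon)n-O_\varepsilon(1)\quad\text{and}\quad
\Mj\ge\Big(s+\frac{s\min\{s,2-2s\}}{64d}\Big)n-O(1).
\]
If $s\ge\frac56$, then $\Mj\ge\frac{1+3s}4n-\mathcal E_n$.
\end{theorem}

\begin{theorem}\label{thm:cond}
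For every conditionally Frostman pair and every $\varepsilon>0$,
\[
M_n\ge(s+\Gamma(s)-\varepsilon)n-O_\varepsilon(1).
\]
If $s\ge\frac56$, then $M_n\ge\frac{1+2s}3n-\mathcal E_n$.
\end{theorem}

Theorem \ref{thm:joint} is \cite[Theorem 1.1]{IPQSX}, with the range of the bounded error extended from $s>\frac9{10}$ to $s>\frac56$. Theorem \ref{thm:cond} contains \cite[Theorem 1.2]{IPQSX}, whose gain equals $\Gamma(s)$ for $s\ge\frac23$ and is smaller for $s<\frac23$. We check this in Section \ref{sec:compare}.

\subsection{Sharp conditional coefficients}

Let $\mathfrak E_S$ be the set of polynomials $Q(ax+P(x+y))$, where $P,Q\in\mathbb R[t]$ and $a\in\mathbb R$. The next statement is \cite[Theorem 1.3]{IPQSX}.

\begin{theorem}\label{thm:class}
Suppose that either $f\in\mathfrak E_S$, $s\ge\frac23$ and $\gamma=\frac{1+2s}3$, or $f\notin\mathfrak E_S$, $s\ge\frac34$ and $\gamma=\frac{1+s}2$. Then every conditionally Frostman pair satisfies $M_n\ge(\gamma-\varepsilon)n-O_\varepsilon(1)$, and $M_n\ge\gamma n-\mathcal E_n$ if $s\ge\frac56$.

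Conversely, for every $n$ some conditionally Frostman pair, with constant $C_0(s,f,R)$, has both $H_n(S)$ and $H_n(F)$ equal to $\gamma n+O(1)$. If $f\notin\mathfrak E_S$, one law serves for all $n$.
\end{theorem}

\subsection{Main ideas and sketch of proofs}

A counterexample to one of the rates produces a \emph{profile}: five Lipschitz functions $h_X,h_Y,h_S,h_F,h_{XY}$ on $[0,1]$ that record information as a function of scale. The Frostman hypotheses become linear inequalities between these functions, and all the error terms disappear. We then choose a scale twice.

First, suppose that $h_S(1)+h_F(1)<2\alpha$, and pass to the scale minimizing $h_S(t)+h_F(t)-2\alpha t$. There the product of the two \emph{output} sets is automatically nonconcentrated. We can therefore run Elekes's argument with curves indexed by the outputs. For $\alpha\le\frac23$ this loses nothing against the discrete bound in \cite[Theorem 10]{ARS}, and it yields the coefficient $\frac{7s}6$.

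Second, let $T$ be the sum of the profiles of three functions forming a curved web. A Fourier estimate bounds $T(t)-h_{XY}(t)$ from below in terms of the minimum of $T(t')-\frac52t'$ over $t'\le t$. We apply it at $t=1$ and at the minimizing scale. The two resulting inequalities take the place of all the iterations in \cite[Section 5]{IPQSX}.

Several ingredients are borrowed. From \cite{IPQSX} come the three coordinate systems, the incidence count with curves indexed by the inputs, the idea that mass near the critical curve forces marginal entropy, the use of the mutual information of the outputs, and the grouping by marginal mass for the error terms. Information profiles occur in the predecessor \cite{IPQSX0} of that paper. They are a form of branching function, for which passing to limits and to extremal scales is familiar \cite{KS,WW,CPZ}. Our Fourier lemma is a variant of the paired Radon estimate of \cite{LPPS} and \cite[Proposition 4.1]{IPQSX}. It belongs to the family of trilinear smoothing inequalities \cite{Ch}, and we use it as in the high--low method \cite{GSW}.

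Section \ref{sec:prelim} introduces webs and profiles. Sections \ref{sec:inc} and \ref{sec:fourier} prove the incidence and Fourier inequalities, Section \ref{sec:proofs} deduces all the lower bounds, and Section \ref{sec:examples} constructs the examples in Theorem \ref{thm:class}.

\section{Polynomial classification and information profiles}\label{sec:prelim}

We regard $X,Y,S,F$ as functions on the plane, which carries the law $\mu$ of the pair.

\subsection{Curved webs}

By admissibility, $f_xf_y(f_x-f_y)\not\equiv0$. Where this product is nonzero, any two of the four functions are local coordinates. Given three of them, write $Z_3=g(Z_1,Z_2)$ locally and call $\partial_1\partial_2\ln|\partial_1g/\partial_2g|$ the \emph{curvature} of the ordered triple. It is a rational function of $(x,y)$. It vanishes identically exactly when there is a local relation $\sum A_i(Z_i)=0$ with all $A_i'\ne0$, and this condition does not depend on the order. We call the triple a \emph{flat} web in this case and a \emph{curved} web otherwise.

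The next lemma was first proved, by a different argument, in \cite{IPQSX0}.

\begin{lemma}\label{lem:web}
After possibly interchanging $x$ and $y$, one of the following holds:
\[
\text{\rm(A) $(Y,S,F)$ is curved;}\qquad\text{\rm(B) $f\in\mathfrak E_S$ and $(X,Y,F)$ is curved.}
\]
In both cases $\cW=f_yf_{xx}-f_xf_{xy}$ is a nonzero polynomial, of degree at most $2d-3$.
\end{lemma}

\begin{proof}
Let $w=x+y$ and write $r=f_x/f_y=p/q$ in lowest terms. For the webs $(X,Y,F)$, $(X,S,F)$ and $(Y,S,F)$, the ratio $\partial_1g/\partial_2g$ equals $p/q$, $(p-q)/q$ and $(q-p)/p$. For a flat web this ratio is a product of rational functions of the two coordinates separately.

Suppose that the last two webs are flat. Unique factorization gives $p=p_1(y)p_2(w)$ and $q=q_1(x)q_2(w)$, and shows that $p-q$ depends only on $w$. Applying $\partial_x-\partial_y$ to $p-q$ gives
\[
p_1'(y)p_2(w)=-q_1'(x)q_2(w).
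\]
If both sides are nonzero, then $p_1'$ and $q_1'$ are constants and $r=-(y-y_0)/(x-x_0)$ for some $x_0,y_0$. Then $f$ is constant on rays from $(x_0,y_0)$, hence constant, which is false. So $r$ depends only on $w$. It is nonconstant because $f$ is admissible, so it does not factor in $x$ and $y$, and $(X,Y,F)$ is curved. Moreover, locally $f=Q(x+P(w))$ with $P'=1/(r-1)$. Fixing $w$ shows that $Q$ is a polynomial, say of degree $m\ge1$. The coefficient of $x^{m-1}$ then shows that $P$ is a polynomial. Thus (B) holds.

Finally, $\cW=f_y^2\partial_xr$. If $r$ depended only on $y$, the webs in (A) and (B) would both be flat.
\end{proof}

The interchange affects none of the theorems. From now on, \emph{the web} is $(Y,S,F)$ in case (A) and $(X,Y,F)$ in case (B).

\subsection{Charts and sublevel sets}

Let $\Pi$ be the product of $f_x,f_y,f_x-f_y,\cW$ and the numerators of the curvatures of all orderings of the web. Fix a large constant $N$. For $0<\rho\le\frac12$, a \emph{$\rho$-chart} is a disc of radius $\rho^N$ centered at a point of $[-R,R]^2$ where $|\Pi|\ge\rho$.

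By the inverse function theorem, any two of $X,Y,S,F$ are bi-Lipschitz coordinates on the concentric disc of radius $\rho^{N/2}$. On that disc, the Lipschitz constants, the derivatives of the coordinate changes up to any fixed order, and the reciprocals of $|\cW|$ and of the absolute curvatures are at most $\rho^{-O(1)}$, with exponents independent of $N$.

We say that we are in the \emph{regular case} if the laws are conditionally Frostman or $s>\frac12$.

\begin{lemma}\label{lem:sub}
Let $P\ne0$ have degree at most $m\ge1$, and let $a(x)$ be its leading coefficient in $y$.
\begin{enumerate}
\item[\rm(i)] $\PP(|a(X)|\le c)\to0$ uniformly as $c\to0$. If $|a(x)|>c\ge\rho$, then $\{y:|P(x,y)|\le\rho\}$ is covered by $m$ intervals of length $2(\rho/c)^{1/m}$.
\item[\rm(ii)] In the regular case, $\mu(|P|\le\rho)\to0$ uniformly as $\rho\to0$. If $s>\frac12$, this mass is $O_P(\rho^{(2s-1)/m})$.
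\end{enumerate}
\end{lemma}

\begin{proof}
For (i), factor $a$ and $P(x,\cdot)$ over $\mathbb C$. For conditionally Frostman laws, the first claim of (ii) follows by conditioning on $X$.

Now let $s>\frac12$. By rescaling, $\sup|P|\gtrsim r^m$ on every square of side $r\le1$. Take $r$ to be a large multiple of $\rho^{1/m}$. Every square of the $r$-grid that meets $\{|P|\le\rho\}$ then meets the algebraic curve $P^2=\rho^2$. This curve has bounded degree, so it meets $O(1/r)$ grid squares in $[-R,R]^2$. Each has mass $O(r^{2s})$.
\end{proof}

\subsection{Information profiles}

For $Z\in\{X,Y,S,F\}$, and for the pair $Z=(X,Y)$, abbreviated $XY$, define
\[
\iota_Z(k)(\omega)=-\log\mu\big(D_kZ=D_kZ(\omega)\big),\qquad\text{so that }H_k(Z)=\EE\,\iota_Z(k).
\]
Fix one of the two classes of laws. A \emph{profile} consists of five continuous functions $h_Z$ on $[0,1]$ and a number $\kappa\in[0,1]$ with the following property. Along some sequence $n\to\infty$ there are laws $\mu_n$ in the class and Borel sets $\Omega_n\subset[-R,R]^2$ such that $\mu_n(\Omega_n)=2^{-o(n)}$ and
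\[
\iota_Z(k)=h_Z(k/n)\,n+o(n),\qquad\min\{n,\log_+(1/|\cW|)\}=\kappa n+o(n),
\]
uniformly on $\Omega_n$ and in $0\le k\le n$. In the regular case we require all $\Omega_n$ to lie in one fixed chart, so that $\kappa=0$. Otherwise we require the leading coefficients of $\cW$, in $y$ and in $x$, to be bounded away from zero on $\bigcup\Omega_n$. We write $h_Z$ for $h_Z(1)$ in formulas where no argument is shown.

\begin{lemma}\label{lem:reduce}
Let $\lambda_X,\lambda_Y,\lambda_S,\lambda_F\ge0$. If $\sum\lambda_Zh_Z\ge\gamma$ for every profile, then $\sum\lambda_ZH_n(Z)\ge(\gamma-\varepsilon)n-O_\varepsilon(1)$ for every $\varepsilon>0$, uniformly over the class.
\end{lemma}

\begin{proof}
Otherwise there are laws with $\sum\lambda_ZH_n(Z)\le(\gamma-\varepsilon)n$ along a sequence $n\to\infty$. By Markov's inequality, $\sum\lambda_Z\iota_Z(n)\le(\gamma-\frac\varepsilon2)n$ on a set of mass at least $\frac\varepsilon{2\gamma}$. By Lemma \ref{lem:sub} and a finite covering by charts, we may shrink this set so that the last requirement in the definition holds along a subsequence, while its mass stays bounded below.

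A cell of level $k$ has at most $4^{l-k}$ subcells of level $l$. Hence, outside a set of mass $O(n^22^{-\sqrt n})$,
\[
\iota_Z(0)\le\sqrt n,\qquad0\le\iota_Z(l)-\iota_Z(k)\le2(l-k)+\sqrt n\quad(k\le l\le n).
\]
Sort the remaining points by the integer parts of $\min\{n,\log_+(1/|\cW|)\}$ and of the $\iota_Z(k)$ with $k$ divisible by $\lceil\sqrt n\rceil$. There are $n^{O(\sqrt n)}=2^{o(n)}$ classes. Let $\Omega_n$ be the heaviest. The Arzel\`a--Ascoli theorem now gives a profile with $\sum\lambda_Zh_Z\le\gamma-\frac\varepsilon2$, a contradiction.
\end{proof}

Comparing masses shows that, for $k\le l\le n$,
\begin{equation}\label{eq:count}
\begin{gathered}
Z(\Omega_n)\text{ meets }2^{h_Z(k/n)n+o(n)}\text{ cells of level }k,\\
\text{and at most }2^{(h_Z(l/n)-h_Z(k/n))n+o(n)}\text{ cells of level $l$ inside each of them.}
\end{gathered}
\end{equation}
So $h_Z(0)=0$, each $h_Z$ is nondecreasing, the four scalar profiles are $1$-Lipschitz, and $h_{XY}\le2$. In the regular case, replacing $n$ by $\lfloor\tau n\rfloor$ shows that the \emph{rescaled} functions $h_Z(\tau t)/\tau$ form a profile for each $0<\tau\le1$.

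\begin{lemma}\label{lem:basic}
Every profile has the following properties.
\begin{enumerate}
\item[\rm(i)] $h_X(t),h_Y(t)\ge st$ and $h_{XY}(t)\ge2st$. In the conditional class, $h_{XY}(t)\ge\max\{h_X(t),h_Y(t)\}+st$.
\item[\rm(ii)] In the regular case, $h_Z(t)+h_{Z'}(t)-h_{XY}(t)$ is nonnegative and nondecreasing for any two distinct $Z,Z'\in\{X,Y,S,F\}$.
\item[\rm(iii)] $h_X,h_Y\ge s+s\kappa/(2d-3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the Frostman hypothesis applied to dyadic cells. In (ii), $(Z,Z')$ is bi-Lipschitz on the chart. So the number of level-$l$ squares meeting $\Omega_n$ inside one level-$k$ square is at most a constant times the product of the corresponding counts for $Z$ and $Z'$. Now use \eqref{eq:count}.

For (iii), we may assume $\kappa>0$. Let $(x_0,y_0)\in\Omega_n$, and let $I\ni x_0$ be dyadic of level $n$. Every $(x,y)\in\Omega_n$ with $x\in I$ satisfies $|\cW(x_0,y)|\le2^{-\kappa n+o(n)}$. By Lemma \ref{lem:sub}(i), these points have mass at most $2^{-sn-s\kappa n/(2d-3)+o(n)}$. Summing over the $2^{h_Xn+o(n)}$ intervals $I$ gives the bound for $h_X$. The bound for $h_Y$ is symmetric.
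\end{proof}

\section{Incidence estimates}\label{sec:inc}

\subsection{Counting quadruples}

Give $C^2[-2,2]$ the norm $\sup(|g|+|g'|+|g''|)$. A family in this space is \emph{$T$-transversal} if the difference $g$ of any two members satisfies $\|g\|\le T\inf(|g|+|g'|)$. We quote \cite[Definition 4.3 and Theorem 4.4]{OWY}, in the same form as \cite{IPQSX}.

\begin{theorem}[O'Regan--Wu--Yi]\label{thm:owy}
Let $0<\alpha<1$, $T\ge1$ and $\varepsilon>0$, and let $\delta<\delta_0(\alpha,T,\varepsilon)$ be dyadic. Let $\mathcal G$ be a finite, $\delta$-separated, $T$-transversal subset of the unit ball of $C^2[-2,2]$. For $g\in\mathcal G$, let $\mathcal P(g)$ consist of dyadic $\delta$-squares in $[-1,1]^2$ meeting the graph of $g$, and put $\mathcal P=\bigcup\mathcal P(g)$. Suppose that $C_1,C_2\ge1$ and that
\begin{itemize}
\item for each $t$, an axis-parallel rectangle with sides $r_1,r_2\ge\delta$ contains $(g(t),g'(t))$ for at most $C_1(r_1r_2/\delta^2)^\alpha$ functions $g\in\mathcal G$;
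\item a ball of radius $r\ge\delta$ meets at most $C_2(r/\delta)^{\min\{2\alpha,2-2\alpha\}}$ squares of each $\mathcal P(g)$.
\end{itemize}
Then $\big(\sum_g\#\mathcal P(g)\big)^3\le C_1^2C_2\,\delta^{-2\alpha-\varepsilon}(\#\mathcal P)^2\#\mathcal G$.
\end{theorem}

For a set $\mathcal B\subset\mathbb R$, let $N_{\mathcal B}(r)$ be the largest number of its points in an interval of length $r$. For a function $\psi$ of two variables, put $\cW_\psi=\psi_2\psi_{11}-\psi_1\psi_{12}$, where subscripts denote derivatives.

\begin{lemma}\label{lem:quad}
Fix $0<\alpha<1$ and a function $\psi$ that is smooth near a compact set $\mathcal K\subset\mathbb R^2$. Let $\delta$ be small and dyadic, and let $\delta^{1/2}\le\rho\le1$. Let $\mathcal A,\mathcal B,\mathcal C,\mathcal V\subset\delta\mathbb Z$ lie in a fixed interval, and let $\mathcal I\subset\mathcal A\times\mathcal B\times\mathcal C\times\mathcal V$ consist of quadruples $(a,b,c,v)$ with
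\[
(a-b,c)\in\mathcal K,\qquad|\cW_\psi(a-b,c)|\ge\rho,\qquad v=\psi(a-b,c)+O(\delta).
\]
Suppose that $K_1,K_2\ge1$ and that, for all $r\ge\delta$,
\begin{enumerate}
\item[\rm(i)] $N_{\mathcal B}(r)N_{\mathcal C}(r)\le K_1(r/\delta)^{2\alpha}$, and either $\mathcal B=\mathcal C$ or $\psi_1\psi_2\psi_{11}\psi_{12}$ has no zero on $\mathcal K$;
\item[\rm(ii)] at most $K_2(r/\delta)^\alpha$ quadruples have given $(b,c)$ and have $a$ in a given interval of length $r$.
\end{enumerate}
Then, for every $\varepsilon>0$,
\[
(\#\mathcal I)^3\lesssim_\varepsilon\rho^{-29}K_1^2K_2\,\delta^{-2\alpha-(3\alpha-2)_+-\varepsilon}(\#\mathcal A\,\#\mathcal V)^2\,\#\mathcal B\,\#\mathcal C.
\]
\end{lemma}

\begin{proof}
For $p=(b,c)$, put $\gamma_p(t)=\psi(t-b,c)$ and $\Phi_t(p)=(\gamma_p(t),\gamma_p'(t))$. The Jacobian determinant of $\Phi_t$ is $\cW_\psi(t-b,c)$. Let $c_0$ be a small constant and let $\ell\in[c_0\rho,2c_0\rho]$ be a power of two. Sort the quadruples by the dyadic cube of side $\ell$ containing $(a,b,c)$ and by the residue of $p/\delta$ modulo $\lceil(c_0\rho)^{-2}\rceil$. There are $O(\rho^{-7})$ classes, so it suffices to prove the estimate for one class with $\rho^{-8}$ in place of $\rho^{-29}$.

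For $(t,p)$ in the fivefold enlargement of the cube, $D\Phi_t(p)$ varies by $O(c_0\rho)$, and at one point its least singular value is $\gtrsim\rho$. Therefore
\begin{equation}\label{eq:jet}
|\Phi_t(p)-\Phi_t(p')|\gtrsim\rho|p-p'|,
\end{equation}
and each component of $\Phi_t$ has a partial derivative of constant sign and size $\gtrsim\rho$. Under the second alternative in (i), both partial derivatives have this property.

Take a quadruple of the class, and let $a_0$ be the left endpoint of the first side of the cube and $v_0$ the last entry of the quadruple. For a large constant $L$, the functions
\[
\widetilde\gamma_p(t)=\frac{\gamma_p(a_0+\ell t)-v_0}{L\ell}
\]
have norm at most $\frac12$ in $C^2[-2,2]$. Put $\delta'=\delta/\ell\lesssim\delta^{1/2}$. To each quadruple attach the curve $\widetilde\gamma_p$ and the dyadic $\delta'$-square containing the point of its graph above $(a-a_0)/\ell$. There are $O(\#\mathcal A\,\#\mathcal V)$ squares, and each incidence comes from $O(1)$ quadruples.

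We check the hypotheses of Theorem \ref{thm:owy} at scale $\delta'$. By \eqref{eq:jet}, $g=\widetilde\gamma_p-\widetilde\gamma_{p'}$ satisfies $|g|+|g'|\gtrsim\rho|p-p'|$ everywhere, while $|g''|\lesssim\ell|p-p'|$. Gronwall's inequality gives transversality with $T=O(1)$. The residue condition gives $\delta'$-separation when $c_0$ is small.

Consider a rectangle with sides $\delta'\le r_1\le r_2$, in either orientation. By \eqref{eq:jet}, the parameters $p$ that it selects lie in a disc of radius $O(r_2/\rho)$. The component of $\Phi_t$ along the short side confines one coordinate of $p$ to an interval of length $O(r_1/\rho)$ once the other is fixed. The number of parameters is thus at most a constant times one of
\[
N_{\mathcal B}(r_1/\rho)N_{\mathcal C}(r_2/\rho),\qquad N_{\mathcal B}(r_2/\rho)N_{\mathcal C}(r_1/\rho).
\]
Under either alternative in (i), both bounds hold. Their geometric mean is at most $K_1(r_1r_2/(\rho\delta)^2)^\alpha$, so we may take $C_1\lesssim K_1\rho^{-4}$. Finally, $\alpha-\min\{2\alpha,2-2\alpha\}\le(3\alpha-2)_+$, so (ii) allows $C_2\lesssim K_2\delta^{-(3\alpha-2)_+}$. Theorem \ref{thm:owy} completes the proof.
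\end{proof}

\subsection{Curves indexed by the inputs}

Fix a profile and put $\delta=2^{-n}$. Let $\mathcal Y,\mathcal S,\mathcal F$ be the images of $\Omega_n$ under $D_nY,D_nS,D_nF$. Choose one point of $\Omega_n$ in each dyadic $\delta$-square that it meets. By \eqref{eq:count} and Cauchy--Schwarz, at least $2^{(2h_{XY}-h_X)n-o(n)}$ ordered pairs $(\omega,\omega')$ of chosen points have the same value of $D_nX$. Each pair gives a quadruple
\begin{equation}\label{eq:quad}
(\mathbf s,\mathbf y',\mathbf y,\mathbf f)=D_n\big(S(\omega'),Y(\omega'),Y(\omega),F(\omega)\big),\qquad\mathbf f=f(\mathbf s-\mathbf y',\mathbf y)+O(\delta).
\end{equation}
Indeed, $(\mathbf s-\mathbf y',\mathbf y)=\omega+O(\delta)$. Each quadruple comes from $O(1)$ pairs. We count these quadruples in two ways. The first count gives the profile form of \cite[Proposition 3.5 and Lemma 3.13]{IPQSX}.

\begin{proposition}\label{prop:input}
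Put $u=s$ in the joint class and $u=h_Y$ in the conditional class. Then
\[
2(h_S+h_F)+3h_X+6h_Y+29\kappa\ge5h_{XY}+u+\min\{3s,2\}.
\]
\end{proposition}

\begin{proof}
The right side is at most $13$, so we may assume $\kappa<\frac12$. Apply Lemma \ref{lem:quad} to \eqref{eq:quad} with $\psi=f$, $\alpha=s$, $\mathcal B=\mathcal C=\mathcal Y$ and $\rho=2^{-\kappa n-o(n)}$. By \eqref{eq:count} and $h_Y(t)\ge st$, we may take $K_1=2^{2(h_Y-s)n+o(n)}$.

In the row of $\mathbf y$, the squares above an interval of length $r$ have total mass at most $r^s2^{-un+o(n)}$. Each square meeting $\Omega_n$ has mass $2^{-h_{XY}n+o(n)}$. So we may take $K_2=2^{(h_{XY}-u-s)n+o(n)}$. Comparing exponents gives
\[
3(2h_{XY}-h_X)\le29\kappa+4(h_Y-s)+(h_{XY}-u-s)+2s+(3s-2)_++2(h_S+h_F)+2h_Y,
\]
which is the claim.
\end{proof}

\subsection{Curves indexed by the outputs}

\begin{proposition}\label{prop:output}
In the conditional class, $h_S+h_F\ge2\alpha$, where $\alpha=\min\{\frac{7s}6,\frac{7s+2}9\}$.
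\end{proposition}

\begin{proof}
Suppose not. Then $h_S(t)+h_F(t)-2\alpha t$ has a negative minimum at some $\tau\in(0,1]$. After rescaling the profile, we may assume that $\tau=1$. Thus $h_S+h_F<2\alpha$, and minimality together with \eqref{eq:count} gives
\begin{equation}\label{eq:KT}
N_{\mathcal S}(r)N_{\mathcal F}(r)\le2^{o(n)}(r/\delta)^{2\alpha}\qquad(r\ge\delta).
\end{equation}

Write $Y=\phi(X,F)$ on the chart. Then $\phi_1=-f_x/f_y$ and $\phi_2=1/f_y$ do not vanish. For a large constant $\lambda$, the function $\psi=\exp(\lambda\phi)$ therefore has nonvanishing $\psi_1,\psi_2,\psi_{11},\psi_{12}$. Since $\psi_1/\psi_2=-f_x$,
\[
\cW_\psi=\psi_2^2\,\partial_1(\psi_1/\psi_2)=-\psi_2^2\,\cW/f_y\ne0.
\]
The quadruples $(a,b,c,v)=(-\mathbf y',-\mathbf s,\mathbf f,D_n\exp(\lambda\mathbf y))$ thus satisfy the hypotheses of Lemma \ref{lem:quad} with constant $\rho$ and $K_1=2^{o(n)}$, once we check (ii).

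Fix $(\mathbf s,\mathbf f)$ and let $\mathbf y'$ range over an interval of length $r$. Any two of the four functions are bi-Lipschitz coordinates, so $\omega'$ and $\omega$ range over sets of diameter $O(r)$. As $S(\omega')$ is fixed up to $\delta$, the value $D_nF(\omega')$ determines $\mathbf y'$ up to $O(\delta)$. As $F(\omega)$ is fixed up to $\delta$, the value $D_nS(\omega)$ determines $X(\omega)$, and hence $\mathbf y'$, up to $O(\delta)$. So there are $O(\min\{N_{\mathcal S}(r),N_{\mathcal F}(r)\})$ quadruples, and \eqref{eq:KT} allows $K_2=2^{o(n)}$.

The lemma gives
\[
6h_{XY}\le3h_X+4h_Y+h_S+h_F+2\alpha+(3\alpha-2)_+.
\]
By Lemma \ref{lem:basic}, $3h_X+4h_Y\le7h_{XY}-7s$ and $h_{XY}\le h_S+h_F<2\alpha$. Hence $7s<\max\{6\alpha,9\alpha-2\}$, contrary to the definition of $\alpha$.
\end{proof}

\section{Fourier estimates and entropy inequalities}\label{sec:fourier}

In this section $B$ is a $\rho$-chart, $(Z_1,Z_2,Z_3)$ is any ordering of the web, and $a\preceq b$ means $a\le\rho^{-O(1)}b$. Fix a standard bump $0\le\chi\le1$ equal to one on $2B$ and supported in $3B$, and put
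\[
\Lambda(g_1,g_2,g_3)=\iint g_1(Z_1)g_2(Z_2)g_3(Z_3)\chi\,dx\,dy,\qquad\|g\|_{(r)}=\sup_{|I|=r}\int_I|g|.
\]
Fix also a Schwartz function $\psi\ge0$ with $\psi\ge1$ on $[-1,1]$ and $\operatorname{supp}\widehat\psi\subset[-\frac14,\frac14]$, where $\widehat\psi(\xi)=\int e^{-it\xi}\psi(t)\,dt$.

\subsection{A smoothing estimate}

We use H\"ormander's theorem \cite{Ho} in the following form. Let $\Phi$ and $a$ be smooth functions of $(p,p')\in\mathbb R^2\times\mathbb R^2$, with $a$ supported in a fixed ball. Suppose that, within distance $\rho^{O(1)}$ of this support, their derivatives up to a fixed order and $1/|\det\partial_p\partial_{p'}\Phi|$ are $\preceq1$. Then the operator $T$ with kernel $e^{i\theta\Phi}a$ has $L^2$ norm $\preceq\theta^{-1}$ for $\theta\ge1$.

The polynomial dependence on $\rho$ comes from the usual proof. Split $a$ into $\preceq1$ pieces on which $|p-\widetilde p|\preceq|\nabla_{p'}\Phi(p,p')-\nabla_{p'}\Phi(\widetilde p,p')|$. Three integrations by parts bound the kernel of $TT^*$ by $\rho^{-O(1)}(1+\theta|p-\widetilde p|)^{-3}$, and Schur's test applies.

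\begin{lemma}\label{lem:smooth}
Fix $\eta>0$. Let $\lambda\ge1$ be a power of two, let $A\ge1$, and let $g_1,g_2,g_3$ be bounded real functions with $\|g_i\|_1\lesssim1$. Suppose that $\widehat{g_3}$ is supported where $\frac\lambda2\le|\xi|\le2\lambda$, and that $\|g_2\|_{(r)}\|g_3\|_{(r)}\le Ar^{1+\eta}$ for $\lambda^{-1}\le r\le1$. Then
\[
|\Lambda(g_1,g_2,g_3)|^2\preceq A\lambda^{-1/2}\|g_1\|_\infty\|g_2\|_\infty\|g_3\|_\infty.
\]
\end{lemma}

\begin{proof}
Denote the values of $Z_1,Z_2,Z_3$ by $u,v,w$. Write $\Lambda$ in the coordinates $(u,v)$, apply Cauchy--Schwarz in $u$, and change variables from $u$ to $w$. This gives
\begin{gather*}
|\Lambda|^2\lesssim\|g_1\|_\infty\iint g_2(v)g_2(v+t)K(v,t)\,dv\,dt,\\
K(v,t)=\int g_3(w)\,g_3\big(w+t\,q(v,w,t)\big)\,b(v,w,t)\,dw.
\end{gather*}
Here $b$ is a smooth amplitude with derivatives $\preceq1$, supported where $|t|\lesssim\rho^N$. The smooth function $q$ is defined by $w(u(v,w),v+t)=w+tq(v,w,t)$, so that $q(v,w,0)=-u_v/u_w$.

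Since $|K|\preceq\|g_3\|_\infty$, the region $|t|\le\lambda^{-1}$ contributes $\preceq\lambda^{-1}\|g_2\|_\infty\|g_3\|_\infty$ to the double integral.

Now consider $\frac r2<|t|\le r$, with $r$ dyadic and $\lambda^{-1}<r\lesssim\rho^N$. Let $L=1+2\sup|q|\preceq1$ and
\[
G(w,t')=g_3(w)g_3(w+t')\psi(t'/Lr).
\]
Then $\|G\|_2^2\preceq\|g_3\|_\infty^2\|g_3\|_{(r)}$. The Fourier transform $\widetilde G(w,\xi)$ of $G$ in $t'$ is supported where $\frac\lambda4\le|\xi|\le3\lambda$. For $\frac12\le|z|\le1$, Fourier inversion gives
\[
K(v,rz)=\frac\lambda{2\pi}\iint e^{i\lambda r\Phi}\,\frac{b(v,w,rz)}{\psi(zq/L)}\,\widetilde G(w,\lambda\zeta)\,dw\,d\zeta,\qquad\Phi=\zeta z\,q(v,w,rz),
\]
and we may insert smooth cutoffs to $|z|\asymp1$ and $|\zeta|\asymp1$. At $r=0$, the mixed Hessian of $\Phi$ in $(v,z)$ and $(w,\zeta)$ has determinant
\[
\zeta z(qq_{vw}-q_vq_w)=\zeta z\,q^2\,\partial_v\partial_w\ln|u_v/u_w|.
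\]
The last factor is a curvature of the web. So the determinant has size at least $\rho^{O(1)}$, and this persists for $r\lesssim\rho^N$ when $N$ is large. H\"ormander's theorem and Plancherel's theorem give
\[
\|K\|_{L^2(r/2<|t|\le r)}\preceq r^{1/2}\cdot\lambda\cdot(\lambda r)^{-1}\cdot\lambda^{-1/2}\|G\|_2=(\lambda r)^{-1/2}\|G\|_2.
\]
On the same region, $g_2(v)g_2(v+t)$ has squared $L^2$ norm $\lesssim\|g_2\|_\infty^2\|g_2\|_{(r)}$. The region therefore contributes $\preceq A^{1/2}r^{\eta/2}\lambda^{-1/2}\|g_2\|_\infty\|g_3\|_\infty$. Sum over $r$.
\end{proof}

\subsection{The entropy inequality on a chart}

\begin{proposition}\label{prop:web}
Fix $\eta>0$. Let $\nu$ be a probability measure on $B$, and put $m_i(k)=\sup_{|I|=2^{-k}}\nu(Z_i\in I)$. Suppose that $A\ge1$ and $m_i(k)m_j(k)\le A2^{-(1+\eta)k}$ for $i\ne j$ and $0\le k\le n$. Then, under $\nu$,
\[
\sum_iH_n(Z_i)-H_n(X,Y)\ge n-\log\sum_{k=0}^n\big(2^{5k/2}m_1(k)m_2(k)m_3(k)\big)^{1/2}-O\Big(\log\frac A\rho\Big).
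\]
\end{proposition}

\begin{proof}
Let $\delta=2^{-n}$, and let $g_i$ be the convolution of the law of $Z_i$ with $\delta^{-1}\psi(\cdot/L\delta)$, where $L$ is a large constant. If $\omega$ and $\omega'$ lie in the same dyadic $\delta$-square, then $g_i(Z_i(\omega'))\ge\delta^{-1}2^{-\iota_{Z_i}(n)(\omega)}$. A square meeting $B$ meets $2B$ in area $\gtrsim\rho^{2N}\delta^2$. Summing over the squares, we get
\[
2^n\,\EE\,2^{\iota_{XY}(n)-\sum_i\iota_{Z_i}(n)}\preceq\Lambda(g_1,g_2,g_3).
\]
By Jensen's inequality, the left side of the proposition is at least $n-\log\Lambda(g_1,g_2,g_3)-O(\log\frac1\rho)$.

It remains to bound $\Lambda$. Let $\varphi$ be real, even and Schwartz, with $\widehat\varphi=1$ on $[-1,1]$ and $\widehat\varphi=0$ off $[-2,2]$. Put $g_i^k=g_i*2^k\varphi(2^k\cdot)$. Then $g_i^n=g_i$, and
\[
\|g_i^k\|_1\lesssim1,\qquad\|g_i^k\|_\infty\lesssim2^km_i(k),\qquad\|g_i^k\|_{(2^{-l})}\lesssim m_i(l).
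\]
The difference $\Lambda(g_1^k,g_2^k,g_3^k)-\Lambda(g_1^{k-1},g_2^{k-1},g_3^{k-1})$ is a sum of three terms, each with one entry of the form $g_i^k-g_i^{k-1}$. Lemma \ref{lem:smooth} applies to each, with $\lambda=2^k$ and a suitable ordering of the web. It bounds the square of each term by $\rho^{-O(1)}A\,2^{5k/2}\prod_im_i(k)$. The initial term $\Lambda(g_1^0,g_2^0,g_3^0)$ trivially satisfies the same bound with $k=0$. Summing over $k$ proves the proposition.
\end{proof}

\subsection{The extremal scale}

\begin{corollary}\label{cor:extremal}
Let $s>\frac12$. Given a profile, put $T(t)=\sum_ih_{Z_i}(t)$, and let $\tau\in[0,1]$ minimize $T(t)-\frac52t$. Then
\begin{align}
T(1)-h_{XY}(1)&\ge1-\tfrac54\tau+\tfrac12T(\tau),\label{eq:F1}\\
T(\tau)&\ge2h_{XY}(\tau)-\tfrac12\tau,\label{eq:F2}\\
T(1)-h_{XY}(1)&\ge1-\tfrac32\tau+h_{XY}(\tau).\label{eq:F3}
\end{align}
\end{corollary}

\begin{proof}
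Let $\nu$ be the normalized restriction of $\mu_n$ to $\Omega_n$. Then $m_i(k)\le2^{-h_{Z_i}(k/n)n+o(n)}$. By this kind of atom bound and \eqref{eq:count}, $H_k(Z)=h_Z(k/n)n+o(n)$ under $\nu$. By Lemma \ref{lem:basic}, the hypothesis of Proposition \ref{prop:web} holds with $\eta=2s-1$ and $A=2^{o(n)}$. At level $\lfloor tn\rfloor$ we obtain
\[
T(t)-h_{XY}(t)\ge t-\max_{t'\le t}\big(\tfrac54t'-\tfrac12T(t')\big).
\]
Taking $t=1$ and $t=\tau$ gives \eqref{eq:F1} and \eqref{eq:F2}. Together they imply \eqref{eq:F3}.
\end{proof}

\section{Proofs of the lower bounds}\label{sec:proofs}

By Lemma \ref{lem:reduce}, each rate follows from a linear inequality for profiles with nonnegative coefficients.

\subsection{The rates in Theorem \ref{thm:joint}}

Put $t_s=\min\{s,2-2s\}$. Insert $h_{XY}\ge2s$ in Proposition \ref{prop:input} and add $3h_X\ge3s$. This gives
\[
2(h_S+h_F)+6(h_X+h_Y)+29\kappa\ge16s+t_s.
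\]
If $s>\frac12$, then $\kappa=0$, and we obtain the gain $t_s/16$. For general $s$, put $m=2d-3$. Lemma \ref{lem:basic}(iii) gives $\kappa\le\frac m{2s}(h_X+h_Y-2s)$, so
\[
2(h_S+h_F)+\Big(6+\frac{29m}{2s}\Big)(h_X+h_Y)\ge16s+29m+t_s.
\]
The resulting gain $st_s/(16s+29m)$ is strictly larger than $st_s/(64d)$. This proves the second bound of the theorem and the first two branches of $\Delta_{\mathrm j}$.

For $s\ge\frac23$, \eqref{eq:F3} and $h_{XY}(t)\ge2st$ give $T(1)\ge2s+\min\{1,2s-\frac12\}$. Add $h_X\ge s$ in case (A), or $\frac12(h_X+h_Y)\ge s$ in case (B). The corresponding combination of entropies is at most $4\Mj$. We obtain the coefficient $\frac14(3s+\min\{1,2s-\frac12\})$, which gives the last two branches.

\subsection{The rates in Theorems \ref{thm:cond} and \ref{thm:class}}

For $s\le\frac{11}{18}$, Proposition \ref{prop:output} gives the gain $\Gamma(s)$. Let $s\ge\frac{11}{18}$, and take $T$ and $\tau$ from Corollary \ref{cor:extremal}. We use Lemma \ref{lem:basic} freely.

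\medskip\noindent\emph{Case (A): $T=h_Y+h_S+h_F$.} Put $\beta=\min\{3s,2\}$. Proposition \ref{prop:input}, applied to the rescaled profile, and \eqref{eq:F2} give
\[
2T(\tau)+h_Y(\tau)\ge(5s+\beta)\tau,\qquad T(\tau)-2h_Y(\tau)\ge(2s-\tfrac12)\tau.
\]
Hence $5T(\tau)\ge(12s+2\beta-\frac12)\tau$. Since $h_{XY}\ge h_Y+s$, \eqref{eq:F1} yields
\[
\frac{h_S+h_F}2\ge\min\Big\{\frac{1+s}2,\frac{22s+2\beta-3}{20}\Big\}.
\]
For $s\ge\frac34$ the minimum is $\frac{1+s}2$, which is the rate in Theorem \ref{thm:class} for $f\notin\mathfrak E_S$. The first entry always exceeds $s+\Gamma(s)$. The second exceeds it by $2(s-\frac{13}{20})^2+\frac1{200}$ when $s\le\frac23$, and by $\frac{26s-17}{60}>0$ when $s\ge\frac23$.

\medskip\noindent\emph{Case (B): $T=h_X+h_Y+h_F$.} By \eqref{eq:F2}, $h_F(\tau)\ge(2s-\frac12)\tau$. Also $h_S(\tau)\ge h_{XY}(\tau)-h_X(\tau)\ge s\tau$. Since $h_X+h_Y\le2h_{XY}-2s$, \eqref{eq:F3} gives
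\[
h_F+h_{XY}-h_{XY}(\tau)\ge1+2s-\tfrac32\tau.
\]
By Lemma \ref{lem:basic}(ii), $h_{XY}-h_{XY}(\tau)\le h_S+h_F-(3s-\frac12)\tau$. Therefore
\begin{equation}\label{eq:B1}
h_S+2h_F\ge1+2s-(2-3s)\tau.
\end{equation}
For $s\ge\frac23$ this proves the coefficient $\frac{1+2s}3$.

For $s<\frac23$ we need one more inequality. The Lipschitz property gives
\[
T(1)-h_{XY}\le h_F+\tfrac12(h_X+h_Y)-s\le h_F+\tfrac12\big(h_X(\tau)+h_Y(\tau)\big)+1-\tau-s.
\]
Comparing with \eqref{eq:F1}, we find
\begin{equation}\label{eq:B2}
h_F\ge s-\tfrac14\tau+\tfrac12h_F(\tau)\ge s+(s-\tfrac12)\tau.
\end{equation}
Multiply \eqref{eq:B1} by $2s-1$ and \eqref{eq:B2} by $4-6s$, and add. The terms in $\tau$ cancel, leaving
\[
(2s-1)h_S+(2-2s)h_F\ge s+(1-s)(2s-1).
\]
The weights are positive and sum to one, so the gain is $\Gamma(s)$.

\subsection{The error terms for $s\ge\frac56$}

Here we apply Proposition \ref{prop:web} directly. To a point with $\Pi\ne0$, assign the largest dyadic $\rho\le\frac12$ with $|\Pi|\ge\rho$, and one of $\rho^{-O(1)}$ fixed $\rho$-charts covering such points. By Lemma \ref{lem:sub}(ii), $\log\frac1\rho$ has exponential tails. So $\EE\log\frac1\rho=O(1)$, and the chart has entropy $O(1)$.

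In the joint class, put $j=\lceil(\iota_X(n)-sn)_+\rceil$. Since $\iota_X(n)\ge sn-O(1)$,
\begin{equation}\label{eq:j}
\EE j\le H_n(X)-sn+O(1)=O(n).
\end{equation}
In the conditional class, put $j=0$. Let the label $L$ record $\rho$, the chart and $j$. Then $H(L)\le\log(1+\EE j)+O(1)$.

Condition on a value of $L$ of probability $w$, and let $A$ denote quantities of size $(\rho w)^{-O(1)}$. For $k\le n$, the maximal interval masses of the conditioned law satisfy
\begin{equation}\label{eq:masses}
m_X(k),m_Y(k)\le A2^{-sk},\qquad m_S(k),m_F(k)\le A\min\{2^{-(2s-1)k},2^{j-sk}\}.
\end{equation}
To see the second bound, let $Z\in\{S,F\}$. On the chart, confining $X$ and $Z$ to intervals of length at most $2^{-k}$ confines $Y$ to an interval of length $\rho^{-O(1)}2^{-k}$. Summing the joint bound over $O(2^k)$ intervals of $X$ of length $2^{-k}$ gives the first entry of the minimum. For the second entry, in the joint class we sum instead over the at most $2^{sn+j}$ intervals of length $2^{-n}$ on which $j$ has the given value. In the conditional class we condition on $X$.

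By \eqref{eq:masses}, Proposition \ref{prop:web} applies with $\eta=4s-3$. If $s=\frac56$, let $\theta=1$. Otherwise fix $\theta\in(0,1)$ with $(1+2\theta)s>\frac52$. Since masses are at most one, $m_S(k),m_F(k)\le A2^{\theta j-\theta sk}$. Hence
\[
m_1(k)m_2(k)m_3(k)\le A\,2^{2c\theta j-(1+2\theta)sk},
\]
where $c=1$ in case (A) and $c=\frac12$ in case (B). On this class, the lower bound in Proposition \ref{prop:web} is therefore at least $n-c\theta j-O(\log\frac1{\rho w})-\mathcal E_n$.

Now average over $L$. We have $\EE\log\frac1w=H(L)$, and conditioning on $L$ lowers each entropy by an amount between $0$ and $H(L)$. The total loss is $c\theta\,\EE j+O(\log(2+\EE j))+\mathcal E_n$. If $\theta<1$, the logarithm is at most $c(1-\theta)\EE j+O(1)$. If $\theta=1$, it is $O(\log(n+2))$. Thus
\begin{equation}\label{eq:end}
\sum_iH_n(Z_i)-H_n(X,Y)\ge n-c\,\EE j-\mathcal E_n.
\end{equation}

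In the joint class, use $H_n(X,Y)\ge2sn-O(1)$ and \eqref{eq:j}. In case (A), \eqref{eq:end} becomes
\[
H_n(X)+H_n(Y)+H_n(S)+H_n(F)\ge(1+3s)n-\mathcal E_n.
\]
In case (B), $\frac12\EE j\le\Mj-sn+O(1)$ because $H_n(Y)\ge sn-O(1)$, and $\sum_iH_n(Z_i)\le3\Mj$. In both cases $4\Mj\ge(1+3s)n-\mathcal E_n$.

In the conditional class, $H_n(X),H_n(Y)\le H_n(X,Y)-sn+O(1)$. In case (A), \eqref{eq:end} gives $2M_n\ge(1+s)n-\mathcal E_n$. In case (B), we note that $(S,F)$ is bi-Lipschitz on each chart with constant $\rho^{-O(1)}$, so averaging over $L$ gives $H_n(X,Y)\le H_n(S)+H_n(F)+O(1)$. Then \eqref{eq:end} yields $H_n(S)+2H_n(F)\ge(1+2s)n-\mathcal E_n$. This proves Theorems \ref{thm:joint} and \ref{thm:cond} and the lower bounds in Theorem \ref{thm:class}. \qed

\subsection{Comparison with the earlier conditional gain}\label{sec:compare}

The gain $\Delta_{\mathrm c}(s)$ of \cite[Theorem 1.2]{IPQSX} equals
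\[
\frac{4s}{31},\qquad\frac{23s-15s^2-7}{26-15s},\qquad\frac{(1-s)(15s-7)}{19-15s},\qquad\frac{1-s}3
\]
on four consecutive intervals, separated by $s_{\mathrm a}=0.580\ldots$, $s_{\mathrm b}=0.615\ldots$ and $\frac23$. The first branch is below both $\frac s6$ and $\frac{2(1-s)}9$ for $s<\frac{31}{49}$. On $[s_{\mathrm a},\frac{11}{18}]$, $[\frac{11}{18},s_{\mathrm b}]$ and $[s_{\mathrm b},\frac23]$, the difference $\Gamma-\Delta_{\mathrm c}$ equals, respectively,
\[
\frac{165s^2-289s+115}{9(26-15s)},\qquad\frac{30s^3-82s^2+70s-19}{26-15s},\qquad\frac{2(1-s)(2-3s)(5s-3)}{19-15s}.
\]
On their intervals, the first numerator decreases to $\frac1{108}$, the second increases from $\frac1{972}$, and the third is positive except at $\frac23$. Hence $\Gamma>\Delta_{\mathrm c}$ on $(0,\frac23)$.

\section{Constructions}\label{sec:examples}

We finish the proof of Theorem \ref{thm:class}. Both building blocks are adapted from \cite[Section 8]{IPQSX}, but mixing them lets us dispense with the random selection used there. The conditional Frostman inequalities are linear in the law, so mixtures preserve them. The entropy of a mixture of two laws is within one bit of the weighted average of their entropies. Fix a small square $U\subset(-R,R)^2$ inside a chart.

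\subsection{Laws built from level sets}

Take the natural measure on a two-piece self-similar Cantor set of dimension $s$, and repeat it periodically to obtain a measure $\sigma$ on $\mathbb R$. Choose the period so small that the image under $S$ or $F$ of each full row or column of $U$ contains a period. For $\{Z,Z'\}=\{S,F\}$, let $\mu_Z$ be the normalized restriction to $U$ of the measure $d\sigma(Z)\,dZ'$.

Along level curves of $Z$, the changes of variable from $Z'$ to $X$ and to $Y$ are smooth and bi-Lipschitz. So $\mu_Z$ is comparable on $U$ to both $d\sigma(Z)\,dX$ and $d\sigma(Z)\,dY$. For these two measures, each column, respectively row, has mass $\asymp1$, and an interval of length $r$ in it has mass $O(r^s)$. Thus $\mu_Z$ is conditionally Frostman. The law of $Z$ is dominated by a multiple of $\sigma$, and $Z'$ has a bounded density. Hence
\[
H_n(Z)=sn+O(1),\qquad H_n(Z')=n+O(1).
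\]
The fixed law $\frac12(\mu_S+\mu_F)$ attains the coefficient $\frac{1+s}2$.

\subsection{Laws on a grid}

Let $f\in\mathfrak E_S$ and $s\ge\frac23$. By admissibility, $f=Q(x+P(x+y))$ with $\deg P\ge2$, and we may assume that $P''(x+y)\ne0$ on $U$. Put $\delta=2^{-n}$, $q=\delta^{-(1+s)/2}$ and $p=q\delta$, so that $pq=\delta^{-s}$. Let
\[
\mathcal B=\{i\in\mathbb Z\cap qS(U):\operatorname{dist}(qP(i/q),\mathbb Z)\le p\}.
\]
For a block $J\subset qS(U)$ of consecutive integers, the Erd\H os--Tur\'an inequality in the form \cite[Chapter 1, Theorem 1]{Mo} gives
\[
\big|\#(\mathcal B\cap J)-2p\,\#J\big|\le p\,\#J+O\Big(p\sum_{1\le v\le1/p}\Big|\sum_{i\in J}\exp\big(2\pi\sqrt{-1}\,vqP(i/q)\big)\Big|\Big).
\]
The phase has second derivative $\asymp v/q$. By van der Corput's estimate \cite[Theorem 2.2]{GK}, the inner sum is $O(\#J\sqrt{v/q}+\sqrt{q/v})$. The error term is therefore $O(\delta^{s/2}\#J+\delta^{-s/2})$, and $\delta^{s/2}=o(p)$.

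Let $n$ be large. Let $\nu$ be the uniform law on the points $(k/q,l/q)\in U$ with $k+l\in\mathcal B$, convolved with the uniform law on $[0,\delta]^2$. Every row and column of the grid in $U$ contains $\asymp\delta^{-s}$ of these points. An interval of length $r\in[1/q,1]$ in a row or column contains
\[
\lesssim\delta^{-s}r+\min\{rq,\delta^{-s/2}\}\le\delta^{-s}r+(rq)^s\delta^{-s(1-s)/2}\le2(r/\delta)^s
\]
of them. Since $\delta=o(1/q)$, the exact value of one coordinate determines its row or column. An interval of length $r<1/q$ then has conditional mass $O(\delta^s\min\{1,r/\delta\})=O(r^s)$. So $\nu$ is conditionally Frostman with a constant independent of $n$.

Under $\nu$, the variable $S$ lies within $O(\delta)$ of $\mathcal B/q$, and $X+P(S)$ lies within $O(\delta)$ of $\mathbb Z/q$. Hence $H_n(S)\le sn+O(1)$ and $H_n(F)\le\frac{1+s}2n+O(1)$. Both bounds are equalities, because
\[
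H_n(S)+H_n(F)\ge H_n(X,Y)-O(1)\ge\log(q\delta^{-s})-O(1).
\]
Under the mixture $\frac23\nu+\frac13\mu_F$, both output entropies therefore equal $\frac{1+2s}3n+O(1)$. For the finitely many small $n$, use $\mu_F$. This completes the proof of Theorem \ref{thm:class}. \qed

\section{An open question}

We do not know whether the coefficient $\frac{7s}6$ in Theorem \ref{thm:cond} persists for $\frac47<s<\frac23$. If it did, the gain would be $\min\{\frac s6,\frac{1-s}3\}$ for all $s$. The larger gain $\min\{\frac s3,\frac{1-s}3\}$ asked for in \cite[Question 9.2]{IPQSX} is not reached here when $s<\frac23$.

\begin{thebibliography}{99}
\bibitem{ARS} N. Alon, I. Ruzsa and J. Solymosi, \emph{Sums, products, and ratios along the edges of a graph}, Publ. Mat. 64 (2020), 143--155; arXiv:1802.06405.
\bibitem{Bo} J. Bourgain, \emph{The discretized sum-product and projection theorems}, J. Anal. Math. 112 (2010), 193--236.
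\bibitem{Ch} M. Christ, \emph{On trilinear oscillatory integral inequalities and related topics}, arXiv:2007.12753.
\bibitem{CPZ} A. Cohen, C. Pohoata and D. Zakharov, \emph{Lower bounds for incidences}, Invent. Math. (2025).
\bibitem{DO} C. Demeter and W. O'Regan, \emph{New discretised polynomial expander and incidence estimates}, arXiv:2601.01264.
\bibitem{DW} C. Demeter and H. Wang, \emph{Szemer\'edi--Trotter bounds for tubes and applications}, arXiv:2406.06884.
\bibitem{El} G. Elekes, \emph{On the number of sums and products}, Acta Arith. 81 (1997), 365--367.
\bibitem{GK} S. W. Graham and G. Kolesnik, \emph{Van der Corput's Method of Exponential Sums}, Cambridge University Press, 1991.
\bibitem{GSW} L. Guth, N. Solomon and H. Wang, \emph{Incidence estimates for well spaced tubes}, Geom. Funct. Anal. 29 (2019).
\bibitem{Ho} L. H\"ormander, \emph{Oscillatory integrals and multipliers on $FL^p$}, Ark. Mat. 11 (1973), 1--11.
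\bibitem{IPQSX0} A. Iosevich, T. Pham, N. D. Quan, S. Senger and B. Xue, \emph{Entropy expansion for general polynomial images of Frostman random variables}, arXiv:2507.15196.
\bibitem{IPQSX} A. Iosevich, T. Pham, N. D. Quan, S. Senger and B. Xue, \emph{Frostman random variables, entropy inequalities, and applications}, arXiv:2611.38057.
\bibitem{KT} N. H. Katz and T. Tao, \emph{Some connections between Falconer's distance set conjecture and sets of Furstenburg type}, New York J. Math. 7 (2001), 149--187.
\bibitem{KS} T. Keleti and P. Shmerkin, \emph{New bounds on the dimensions of planar distance sets}, Geom. Funct. Anal. 29 (2019).
\bibitem{LPPS} J. Li, M.-Q. Pham, T. Pham and C.-Y. Shen, \emph{Explicit dimension expansion for analytic maps and spectral averaging for Jacobi operators with singular site laws}, arXiv:2611.41745.
\bibitem{Mo} H. L. Montgomery, \emph{Ten Lectures on the Interface Between Analytic Number Theory and Harmonic Analysis}, CBMS 84, American Mathematical Society, 1994.
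\bibitem{OWY} W. O'Regan, S. Wu and G. Yi, \emph{Two-ends Furstenberg inequality for transversal families and applications to Fourier decay}, arXiv:2607.08461.
\bibitem{RZ} O. E. Raz and J. Zahl, \emph{On the dimension of exceptional parameters for nonlinear projections, and the discretized Elekes--R\'onyai theorem}, Geom. Funct. Anal. 34 (2024).
\bibitem{WW} H. Wang and S. Wu, \emph{Restriction estimates using decoupling theorems and two-ends Furstenberg inequalities}, arXiv:2411.08871.
\end{thebibliography}

\end{document}
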